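\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\wsto}{\overset{\ast}{\rightharpoonup}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Entropy waves without shifts]{Stability of entropy waves among vanishing dissipation limits: a proof without shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
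\subjclass[2020]{35Q31, 35Q30, 35B35}
\keywords{Euler system, entropy wave, vanishing dissipation, renormalization}

\begin{document}

\begin{abstract}
Faile, Lacroix-Violet and Vasseur recently proved that entropy waves of the compressible Euler system are unique and stable among vanishing dissipation limits of the Navier--Stokes--Fourier system. We give a short, self-contained proof. The wave enters our stability functional only through its constant pressure, so no shift is needed. The estimates are made on a single viscous solution, so no compactness argument is needed. The method also covers the endpoint $\gamma=2$ and certain simultaneous limits, and it gives strong convergence of the density for every entropy wave.
\end{abstract}

\maketitle

\section{Introduction}
We work on $\T^3=\R^3/\mathbb{Z}^3$ with the Euler equations of a compressible gas,
\begin{equation}\label{eq:euler}
\left\{\begin{aligned}
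\partial_t\rho+\dv(\rho u)&=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p_M&=0,\\
\partial_t\E+\dv\big((\E+p_M)u\big)&=0,
\end{aligned}\right.
\qquad \E=\tfrac12\rho|u|^2+\rho e_M.
\end{equation}
The pressure $p_M$ and the specific internal energy $e_M$ depend on the density $\rho$ and the temperature $\theta$, and they satisfy $p_M=(\gamma-1)\rho e_M$. We write $s_M$ for the specific entropy and $m=\rho u$ for the momentum. An \emph{entropy wave} is a solution with constant velocity and pressure. Its density need not have any regularity.

The weak--strong uniqueness theorem of Dafermos \cite{Daf79} and DiPerna \cite{DiP79} requires a Lipschitz solution, so it does not cover these waves. In several dimensions, moreover, the entropy inequality can fail to give uniqueness \cite{DS10,CDK15}. One therefore studies stability among limits of the Navier--Stokes--Fourier system
\begin{equation}\label{eq:nsf}
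\left\{\begin{aligned}
\partial_t\rho+\dv(\rho u)&=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p&=\nu\dv\mathbb{S},\\
\partial_t\E+\dv\big((\E+p)u\big)&=\nu\dv(\mathbb{S}u)+\kappa\dv(K(\theta)\nabla\theta),
\end{aligned}\right.
\end{equation}
where $\kappa,\nu>0$ and radiation of strength $a>0$ is included:
\[
p=p_M+\tfrac a3\theta^4,\qquad
\E=\tfrac12\rho|u|^2+\rho e_M+a\theta^4,\qquad
\rho s=\rho s_M+\tfrac{4a}3\theta^3 .
\]
The constitutive relations are given in Section~\ref{sec:const}. By an \emph{initial datum} we mean a triple $U_0=(\rho_0,u_0,\theta_0)$ with
\[
\rho_0\ge0,\qquad 0<\theta_0\in L^4(\T^3),\qquad
\E_0:=\tfrac12\rho_0|u_0|^2+\rho_0e_M(\rho_0,\theta_0)\in L^1(\T^3).
\]
We fix an arbitrary $T>0$, write $\norm{\cdot}_p$ for the norm of $L^p(\T^3)$, and abbreviate $L^r(0,T;X(\T^3))$ to $L^rX$. The space of Radon measures is $\M$.

\begin{definition}[{\cite[Definition 1.1]{FLV26}}]\label{def:vds}
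A triple $(\rho,m,\E)$ is a \emph{vanishing dissipation solution} with datum $U_0$ if it is an iterated weak-$*$ limit, in $L^\infty L^2\times L^\infty L^{4/3}\times L^\infty\M$, of the density, momentum and energy of admissible solutions to \eqref{eq:nsf} with datum $U_0$. The limits are taken along subsequences: first $\kappa\to0$, then $a\to0$, and then $\nu\to0$.
\end{definition}

Serre and Vasseur \cite{SV16} showed that the relative entropy to a one-dimensional contact discontinuity contracts, once it is weighted by the temperature and the discontinuity is shifted. Vasseur and Wang \cite{VW15} treated the corresponding inviscid limit. Kang, Vasseur and Wang \cite{KVY21} proved stability of planar contact discontinuities without shear in three dimensions, using a shift transported by the viscous flow. Faile, Lacroix-Violet and Vasseur \cite{FLV26} extended this method to all entropy waves, under constitutive relations for which the theory of Feireisl and Novotn\'y \cite{FN17} supplies solutions. More recently, Gong, He, Liu and Wang \cite{GHLW26} studied strong solutions near a small planar contact discontinuity, with viscosity and heat conductivity of the same order.

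The purpose of this note is to give a simpler proof of the main theorem of \cite{FLV26}. We take the definitions from that paper, but we use none of its lemmas.

\subsection{Main results}
After a Galilean change of frame the wave is at rest. We therefore fix measurable functions $\bar\rho(x)$ and $\bar\theta(x)$, bounded above and away from zero, with $p_M(\bar\rho,\bar\theta)$ constant, and we set
\[
V=(\bar\rho,0,\bar\E),\qquad \bar\E=\bar\rho\,e_M(\bar\rho,\bar\theta)=\frac{p_M(\bar\rho,\bar\theta)}{\gamma-1}.
\]
Thus $\bar\E$ is a positive constant.

\begin{theorem}\label{thm:main}
Let $\gamma\ge2$, and let $U_0^n$ be initial data such that
\begin{equation}\label{eq:data}
(\rho_0^n,\rho_0^nu_0^n,\E_0^n)\to(\bar\rho,0,\bar\E)\quad\text{in }L^1(\T^3).
\end{equation}
If $(\rho^n,m^n,\E^n)$ is any vanishing dissipation solution with datum $U_0^n$, then
\[
\rho^n\wsto\bar\rho\ \text{ in }L^\infty L^\gamma,\qquad
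m^n\to0\ \text{ in }L^\infty L^{\frac{2\gamma}{\gamma+1}},\qquad
\E^n\to\bar\E\ \text{ in }L^\infty\M .
\]
\end{theorem}

\subsection{Remarks on Theorem~\ref{thm:main}}
\begin{itemize}
\item The theorem contains \cite[Theorem 1.2]{FLV26}. That result assumes $\gamma>2$, convergence of the data in $L^2$, and further uniform bounds. It concludes with $L^2$ and $L^{4/3}$ in place of $L^\gamma$ and $L^{2\gamma/(\gamma+1)}$.
\item The limits need not be taken one at a time. The same proof applies to weak limits along any sequence of parameters with
\begin{equation}\label{eq:joint}
\nu\to0,\qquad \nu\log\frac1{a+\kappa/a}\to+\infty .
\end{equation}
\item In fact $\rho^n\to\bar\rho$ strongly in $L^\infty L^\gamma$. In \cite{FLV26}, strong convergence of the density is obtained for waves with two states. We prove the general statement in Section~\ref{sec:density}, where we also recover the quantitative estimate \cite[Proposition 1]{FLV26}. That section is not needed for Theorem~\ref{thm:main}.
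\end{itemize}

\subsection{Proof strategy}
Set
\[
Q=(\rho e_M)^{1/\gamma},\qquad \bar Q=\bar\E^{1/\gamma},\qquad c=\gamma\bar Q^{\gamma-1}.
\]
We measure the distance to the wave by
\begin{equation}\label{eq:D}
D:=\E-\bar\E-c(Q-\bar Q)
=\tfrac12\rho|u|^2+a\theta^4+\big[Q^\gamma-\bar Q^\gamma-\gamma\bar Q^{\gamma-1}(Q-\bar Q)\big]\ge0 .
\end{equation}
Apart from the radiation, this is the relative energy of an isentropic gas of density $Q$ with respect to a \emph{constant} state. The profile $\bar\rho$ does not appear in it, so there is nothing to shift. Theorem~\ref{thm:main} will follow from the next estimate.

\begin{proposition}\label{prop:main}
Let $U_0$ be an initial datum and put $\D_0=\int_{\T^3}[\E_0-\bar\E-c(Q_0-\bar Q)]\,dx$. Every vanishing dissipation solution with datum $U_0$ satisfies
\begin{gather}
\norm{\rho}_{L^\infty L^\gamma}\le C(1+\D_0),\qquad
\norm{m}_{L^\infty L^{\frac{2\gamma}{\gamma+1}}}+\norm{\E-\bar\E}_{L^\infty\M}\le C\big(\D_0+\sqrt{\D_0}\big),\label{eq:est1}\\
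\Big\lVert\int_{\T^3}(\rho-\rho_0)\phi\,dx\Big\rVert_{L^\infty(0,T)}\le CT\big(\D_0+\sqrt{\D_0}\big)\norm{\nabla\phi}_\infty
\quad\text{for all }\phi\in C^1(\T^3),\label{eq:est2}
\end{gather}
where $C$ depends only on $\bar\E$ and on the constitutive relations.
\end{proposition}

Since energy is conserved, the task is to show that $\int Q\,dx$ cannot fall much below its initial value. It turns out that $Q=\rho\,\Phi(s_M)$ with $\Phi$ increasing and convex. If $\kappa=a=0$, the continuity equation and the entropy inequality therefore give, formally,
\[
\partial_tQ+\dv(Qu)\ge0 .
\]
To justify this up to a small error, we mollify the two equations at a scale $\eps$. The resulting commutator is square integrable for the measure $d\eps/\eps$, so it is small at some scale in any long range of scales. We place this range where heat conduction and radiation are negligible.

The proof in \cite{FLV26} transports the wave by a mollified velocity and mollifies the result again. It then passes to the limit in the error terms in $\kappa$, $a$ and both mollification parameters, with repeated use of Aubin--Lions lemmas. Here the only limiting argument applied to solutions is the weak lower semicontinuity of norms. We also avoid the Hessian of the entropy and the generalized Korn--Poincar\'e inequality.

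Several ingredients come from earlier work. The entropies $\rho f(s)$ were studied by Harten \cite{Har83}, and inequalities for them are built into the notion of solution in \cite{BF18}. The variable $p^{1/\gamma}$, density times potential temperature, is classical; see \cite{M+16} for its use with weak solutions. Exploiting the viscosity through the DiPerna--Lions commutator \cite{DL89} before letting $\nu\to0$, and identifying the density through the continuity equation, are ideas of \cite{KVY21,FLV26}. For divergence-free fields, the square integrability of the commutator is due to Huysmans and Said \cite[Section 4]{HS24}; see also Meyer and Seis \cite{MS22}. We prove the version we need, with no condition on the divergence, by subtracting an affine approximation of the velocity as Bru\`e, Colombo, De Philippis and Johansson do in \cite{BCDJ26}.

\medskip
Section~\ref{sec:prelim} contains the hypotheses, the properties of $\Phi$ and the a priori bounds. Section~\ref{sec:proof} contains the proofs of Proposition~\ref{prop:main} and Theorem~\ref{thm:main}.

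\section{Preliminaries}\label{sec:prelim}
Constants denoted by $C$ depend only on the constitutive relations and on $V$. Constants denoted by $C_0$ may also depend on $U_0$, $T$ and the interval $I$ introduced below. Neither kind depends on $\kappa$, $a$, $\nu$ or the choice of solution. Integrals without a domain or variable are over $\T^3$.

\subsection{Constitutive relations}\label{sec:const}
We need the following part of the hypotheses of \cite[Section 2.1]{FLV26}. The viscous stress is
\[
\mathbb{S}=\mu(\theta)\big(\nabla u+\nabla^Tu-\tfrac23(\dv u)\mathrm{Id}\big)+\lambda(\theta)(\dv u)\mathrm{Id},
\]
and for some $\Lambda>0$ we have
\[
\mu(\theta)\ge(1+\theta)/\Lambda,\qquad \lambda(\theta)\ge0,\qquad 0<K(\theta)\le\Lambda(1+\theta^3).
\]
With $\gamma\ge2$ and $Z=\rho\,\theta^{-1/(\gamma-1)}$, the equations of state are
\[
p_M=(\gamma-1)\rho e_M=\theta^{\frac\gamma{\gamma-1}}P(Z),\qquad
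s_M=\mathcal S(Z),\qquad
\mathcal S'(Z)=\frac{ZP'(Z)-\gamma P(Z)}{(\gamma-1)Z^2}<0 .
\]
Here $P\in C^1([0,\infty))$, $P(Z)=Z$ for small $Z$, and $P'>0$, which is the condition $\partial_\rho p>0$. As $Z\to\infty$, we have $P(Z)/Z^\gamma\to P_\infty>0$ and $\mathcal S(Z)\to0$.

We write $S=\rho s_M\ge0$ and $R=\frac{4a}3\theta^3$, so that $\rho s=S+R$. Where $\rho=0$, we have $Q=S=0$.

\begin{lemma}\label{lem:Phi}
There is a positive function $\Phi\in C^2((0,\infty))$ with $\Phi'>0$ and $\Phi''>0$ such that $Q=\rho\,\Phi(s_M)$ whenever $\rho>0$. Moreover,
\begin{equation}\label{eq:dom}
\rho+S\le CQ .
\end{equation}
\end{lemma}

\begin{proof}
Since $\mathcal S'(Z)=-1/Z$ for small $Z$, the function $\mathcal S$ is a decreasing $C^1$ diffeomorphism of $(0,\infty)$. Put $\tilde P=P/(\gamma-1)$. Then $Q=\rho\tilde P(Z)^{1/\gamma}/Z$, so we define $\Phi(\mathcal S(Z))=\tilde P(Z)^{1/\gamma}/Z$. Differentiating and using the formula for $\mathcal S'$ gives
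\[
\Phi'(\mathcal S(Z))=\tfrac1\gamma\tilde P(Z)^{\frac1\gamma-1}.
\]
The right side is a positive $C^1$ function of $Z$ with negative derivative. Hence $\Phi\in C^2$, $\Phi'>0$ and $\Phi''>0$. Finally, $\Phi(\sigma)\ge\Phi(0^+)=(P_\infty/(\gamma-1))^{1/\gamma}$ and $\Phi(\sigma)\ge\Phi'(1)(\sigma-1)$. Thus $1+\sigma\le C\Phi(\sigma)$, which gives \eqref{eq:dom}.
\end{proof}

We approximate $Q$ from below by its tangent planes. For $\sigma>0$ and a compact interval $I\subset(0,\infty)$, let
\[
L_\sigma(\rho,S)=\Phi(\sigma)\rho+\Phi'(\sigma)(S-\sigma\rho),\qquad H_I=\max_{\sigma\in I}L_\sigma .
\]
By its definition, $H_I$ is convex, Lipschitz, positively homogeneous of degree one, and increasing in $S$. For $\rho>0$ it equals $\rho\,\Phi_I(S/\rho)$, where $\Phi_I$ is the $C^1$ function that agrees with $\Phi$ on $I$ and follows the tangent lines at the endpoints outside $I$. It is linear where $S>\rho\max I$, so it is $C^1$ on $\{\rho\ge0,\ S>0\}$. We also have
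\begin{equation}\label{eq:Hup}
H_I(\rho,S)\uparrow Q\qquad\text{as }I\uparrow(0,\infty).
\end{equation}

\subsection{Admissible solutions to the Navier--Stokes--Fourier system}
Admissible solutions are the weak solutions of \cite[Definition 2.1]{FLV26}, which follows \cite{FN17}. We use only the following parts of that definition; the momentum equation plays no role. First, $\rho\ge0$ and $\theta>0$ a.e., and $u,\theta\in L^2H^1$. Second, set $J=\kappa K(\theta)\nabla\theta/\theta$. For $\phi\in C^1([0,T]\times\T^3)$ and a.e.\ $t\in(0,T)$,
\begin{align}
\int\E(t)&=\int(\E_0+a\theta_0^4),\label{eq:energy}\\
\Big[\int\rho\phi\Big]_0^t&=\int_0^t\!\!\int\rho(\partial_t\phi+u\cdot\nabla\phi),\label{eq:mass}
\end{align}
and, if $\phi\ge0$,
\begin{equation}\label{eq:entropy}
\begin{split}
\Big[\int\rho s\phi\Big]_0^t\ge{}&\int_0^t\!\!\int\big(\rho s(\partial_t\phi+u\cdot\nabla\phi)-J\cdot\nabla\phi\big)\\
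&+\int_0^t\!\!\int\phi\Big(\frac{\nu\,\mathbb{S}:\nabla u}{\theta}+\frac{\kappa K(\theta)|\nabla\theta|^2}{\theta^2}\Big).
\end{split}
\end{equation}
The values at time $0$ are those given by $U_0$.

\subsection{A priori bounds on admissible solutions}
Let $a\le1$. Since $Q^\gamma+a\theta^4\le\E$ and $\gamma\ge2$, we get from \eqref{eq:energy} and \eqref{eq:dom} that
\begin{equation}\label{eq:ap1}
\norm{(\rho,S)}_{L^\infty L^2}\le C_0,\qquad a\norm{\theta}_{L^\infty L^4}^4\le C_0,\qquad \norm{R}_{L^\infty L^{4/3}}\le C_0a^{1/4}.
\end{equation}
The same bounds hold at time $0$. Taking $\phi=1$ in \eqref{eq:entropy}, we see that the last integral there is at most $C_0$. Both of its terms are nonnegative, and an integration by parts gives
\[
\Lambda\int\frac{\mathbb{S}:\nabla u}{\theta}\ge\frac12\int\big|\nabla u+\nabla^Tu-\tfrac23(\dv u)\mathrm{Id}\big|^2=\int\Big(|\nabla u|^2+\tfrac13(\dv u)^2\Big).
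\]
The Cauchy--Schwarz inequality gives $\norm{J}_{L^1L^1}^2\le C_0\kappa\norm{K(\theta)}_{L^1L^1}$, and $K(\theta)\le C(1+\theta^4)$. Therefore
\begin{equation}\label{eq:ap2}
\norm{\nabla u}_{L^2L^2}\le C_0\nu^{-1/2},\qquad \norm{J}_{L^1L^1}\le C_0(\kappa/a)^{1/2}.
\end{equation}

\section{Proof of Proposition~\ref{prop:main} and Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The commutator}
Fix an even function $0\le\eta\in C_c^\infty(B_1)$ of integral one, where $B_1$ is the unit ball of $\R^3$. For a periodic function $f$ and a periodic vector field $v$, put
\[
f_\eps(x)=\int_{B_1}\eta(z)f(x-\eps z)\,dz,\qquad r_\eps(f,v)=\dv\big((fv)_\eps-f_\eps v_\eps\big).
\]
For vector-valued $f$ these are taken componentwise.

\begin{lemma}\label{lem:comm}
For $v\in H^1(\T^3;\R^3)$, and $f$ in $L^{4/3}(\T^3)$ or $L^2(\T^3)$ respectively,
\begin{align}
\norm{r_\eps(f,v)}_1&\le C\eps^{-1}\norm{f}_{4/3}\norm{\nabla v}_2,\label{eq:crude}\\
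\int_0^1\norm{r_\eps(f,v)}_1^2\,\frac{d\eps}\eps&\le C\norm{f}_2^2\norm{\nabla v}_2^2.\label{eq:square}
\end{align}
\end{lemma}

\begin{proof}
We have
\[
r_\eps(f,v)(x)=\int_{B_1}\nabla\eta(z)\cdot\frac{v(x-\eps z)-v_\eps(x)}\eps\,f(x-\eps z)\,dz-f_\eps(x)\dv v_\eps(x).
\]
Hence $\norm{r_\eps}_1\le C\eps^{-1}\norm{f}_{4/3}\norm{v}_4$. Adding a constant to $v$ does not change $r_\eps$, so the Sobolev--Poincar\'e inequality gives \eqref{eq:crude}.

Next set
\[
w_{\eps,z}(x)=\frac{v(x-\eps z)-v_\eps(x)}\eps+(z\cdot\nabla)v_\eps(x),\qquad
f^{ij}_\eps(x)=\int_{B_1}\partial_i(z_j\eta)(z)\,f(x-\eps z)\,dz .
\]
The formula above becomes
\begin{equation}\label{eq:split}
r_\eps(f,v)(x)=\int_{B_1}\nabla\eta(z)\cdot w_{\eps,z}(x)f(x-\eps z)\,dz-\sum_{i,j}\partial_jv^i_\eps(x)f_\eps^{ij}(x).
\end{equation}
Let $g(y)=\min(y,1/y)$, with $g(0)=0$. For $k\in2\pi\mathbb{Z}^3$ and $\xi=\eps k$,
\[
\widehat{w_{\eps,z}}(k)=\eps^{-1}\big[e^{-iz\cdot\xi}-(1-iz\cdot\xi)\hat\eta(\xi)\big]\hat v(k).
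\]
The function $\hat\eta$ decays rapidly, and $\hat\eta(\xi)=1+O(|\xi|^2)$ because $\eta$ is even. So the bracket is bounded by $C\min(|\xi|^2,1)=C|\xi|g(|\xi|)$, uniformly for $z\in B_1$. Also, $\partial_i(z_j\eta)$ is a test function of integral zero, so its Fourier transform is bounded by $Cg(|\xi|)$. Applying the Cauchy--Schwarz inequality and Plancherel's theorem to \eqref{eq:split}, we find
\[
\norm{r_\eps(f,v)}_1^2\le C\sum_kg(\eps|k|)^2\Big(\norm{f}_2^2\,|k|^2|\hat v(k)|^2+\norm{\nabla v}_2^2\,|\hat f(k)|^2\Big).
\]
Since $\int_0^\infty g(\eps|k|)^2\,d\eps/\eps=1$ for $k\ne0$, this proves \eqref{eq:square}.
\end{proof}

\subsection{Renormalized entropy inequality}
Given $U_0$, define
\[
\delta=(a+\kappa/a)^{1/12},\qquad
\omega(\delta)=\delta+\sup_{0<\eps\le\delta}\norm{(\rho_0,S_0)_\eps-(\rho_0,S_0)}_1 .
\]
Then $\omega(\delta)\to0$ as $\delta\to0$.

\begin{lemma}\label{lem:ren}
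If $\delta<1$, every admissible solution with datum $U_0$ satisfies, for a.e.\ $t\in(0,T)$,
\[
\int H_I(\rho,S)(t)\ge\int H_I(\rho_0,S_0)-C_0\Big(\omega(\delta)+\frac1{\sqrt{\nu|\log\delta|}}\Big).
\]
\end{lemma}

\begin{proof}
Write $H=H_I$, let $H'$ be its gradient, and let $W=(\rho,S+R)$. For $t<0$, extend $W$ by its initial value $W_0$, and extend $u$ and $J$ by zero. Mollifying \eqref{eq:mass} and \eqref{eq:entropy} in $x$ gives
\[
\partial_tW_\eps\ge G:=-\dv(W_\eps\otimes u_\eps)-r_\eps(W,u)+(0,\dv J_\eps)
\]
in distributions on $(-\infty,T)\times\T^3$, with equality in the first component. Here $G$ is integrable, because $W\in L^\infty L^{4/3}$ and $u\in L^2L^4$.

Since $R>0$ a.e., $W_\eps$ takes its values where $H$ is $C^1$. As $H$ is convex and increasing in its second variable, for $h>0$ we have, a.e.\ in $\{t<T-h\}$,
\[
\begin{split}
H(W_\eps(t+h))-H(W_\eps(t))&\ge H'(W_\eps(t))\cdot\big(W_\eps(t+h)-W_\eps(t)\big)\\
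&\ge H'(W_\eps(t))\cdot\int_t^{t+h}G\,d\tau .
\end{split}
\]
Divide by $h$ and let $h\to0$. Since $H'$ is bounded, we get $\partial_tH(W_\eps)\ge H'(W_\eps)\cdot G$ in distributions. Homogeneity gives $H'(W_\eps)\cdot W_\eps=H(W_\eps)$, and hence
\[
H'(W_\eps)\cdot\dv(W_\eps\otimes u_\eps)=\dv\big(H(W_\eps)u_\eps\big).
\]
This term has integral zero over $\T^3$. Integrating in space and time and using Jensen's inequality, we obtain for a.e.\ $t$
\begin{equation}\label{eq:fixedeps}
\int H(W(t))\ge\int H(W_\eps(t))\ge\int H((W_0)_\eps)-C_0\big(\norm{r_\eps(W,u)}_{L^1L^1}+\eps^{-1}\norm{J}_{L^1L^1}\big).
\end{equation}

It remains to choose $\eps$. By \eqref{eq:square}, \eqref{eq:ap1} and \eqref{eq:ap2},
\[
\int_{\delta^2}^{\delta}\norm{r_\eps((\rho,S),u)}_{L^2L^1}^2\,\frac{d\eps}\eps\le\frac{C_0}\nu,
\qquad\text{while}\qquad\int_{\delta^2}^\delta\frac{d\eps}\eps=|\log\delta| .
\]
So there is an $\eps\in[\delta^2,\delta]$, independent of $t$, with
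\[
\norm{r_\eps((\rho,S),u)}_{L^1L^1}\le C_0(\nu|\log\delta|)^{-1/2}.
\]
Both $a^{1/4}$ and $(\kappa/a)^{1/2}$ are at most $\delta^3$. For this $\eps$, the bounds \eqref{eq:crude}, \eqref{eq:ap1} and \eqref{eq:ap2} therefore give
\[
\norm{r_\eps(R,u)}_{L^1L^1}\le C_0\delta\nu^{-1/2}\le C_0(\nu|\log\delta|)^{-1/2},\qquad
\eps^{-1}\norm{J}_{L^1L^1}\le C_0\delta .
\]
Finally, $H$ is Lipschitz and $\norm{R(t)}_1+\norm{R_0}_1\le C_0\delta^3$. Replacing $W(t)$ by $(\rho,S)(t)$ and $(W_0)_\eps$ by $(\rho_0,S_0)$ in \eqref{eq:fixedeps} thus costs at most $C_0\omega(\delta)$.
\end{proof}

\subsection{Vanishing dissipation limit}\label{sec:limit}
We now prove Proposition~\ref{prop:main}. Consider an admissible solution with datum $U_0$, and put $\D=\norm{D}_{L^\infty L^1}$ with $D$ as in \eqref{eq:D}. By \eqref{eq:energy}, the inequality $Q\ge H_I(\rho,S)$ and Lemma~\ref{lem:ren},
\[
\D\le\D_0+c\int\big(Q_0-H_I(\rho_0,S_0)\big)+a\norm{\theta_0}_4^4+C_0\Big(\omega(\delta)+\frac1{\sqrt{\nu|\log\delta|}}\Big).
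\]
By \eqref{eq:Hup} and monotone convergence, the integral is as small as we wish if $I$ is large. Once $I$ is fixed, the last two terms tend to zero with $\delta$. Hence
\begin{equation}\label{eq:contract}
\D\le\D_0+o(1).
\end{equation}
Here and below, $o(1)$ tends to zero as $\delta\to0$ with $U_0$ and $\nu$ fixed, uniformly over admissible solutions. It also tends to zero under \eqref{eq:joint}.

Bernoulli's inequality $y^\gamma\ge1+\frac\gamma2(y^2-1)$ shows that $y^\gamma-1-\gamma(y-1)\ge(y-1)^2$ for $y\ge0$. Taking $y=Q/\bar Q$ in \eqref{eq:D}, we get
\begin{equation}\label{eq:coercive}
\rho|u|^2+|Q-\bar Q|^2\le CD .
\end{equation}
By \eqref{eq:D}, \eqref{eq:dom} and H\"older's inequality, it follows that at a.e.\ time
\begin{equation}\label{eq:three}
\begin{gathered}
\norm{\E-\bar\E}_1\le\D+C\sqrt\D,\qquad
\norm{\rho}_\gamma\le C\norm{\E}_1^{1/\gamma}\le C(1+\D),\\
\norm{m}_{\frac{2\gamma}{\gamma+1}}^2\le\norm{\rho}_\gamma\int\rho|u|^2\le C(1+\D)\D .
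\end{gathered}
\end{equation}
Moreover, \eqref{eq:mass} gives $|\int(\rho(t)-\rho_0)\phi|\le T\norm{m}_{L^\infty L^1}\norm{\nabla\phi}_\infty$ for $\phi\in C^1(\T^3)$.

Thus the admissible solution satisfies \eqref{eq:est1} and \eqref{eq:est2} with $\D_0+o(1)$ in place of $\D_0$. The left sides of these inequalities are lower semicontinuous for the convergence in Definition~\ref{def:vds}. Since $\lim_{a\to0}\lim_{\kappa\to0}\delta=0$, the first two limits remove the term $o(1)$. The resulting bounds do not depend on $\nu$, so they survive the third limit. This proves Proposition~\ref{prop:main}.\qed

\subsection{Uniqueness and stability of the wave}\label{sec:end}
We now prove Theorem~\ref{thm:main}. Since $\bar\rho>0$, assumption \eqref{eq:data} implies that the kinetic energy $\frac12\rho_0^n|u_0^n|^2$ tends to zero in measure. It is dominated by $\E_0^n$, which converges in $L^1$, so it tends to zero in $L^1$. Hence
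\[
\norm{Q_0^n-\bar Q}_\gamma^\gamma\le\norm{(Q_0^n)^\gamma-\bar Q^\gamma}_1=\norm{\E_0^n-\tfrac12\rho_0^n|u_0^n|^2-\bar\E}_1\to0 ,
\]
and therefore $\D_0^n\to0$.

Now \eqref{eq:est1} gives the convergence of $m^n$ and $\E^n$, and it bounds $\rho^n$ in $L^\infty L^\gamma$. By \eqref{eq:est2} and \eqref{eq:data}, $\int\rho^n\phi\to\int\bar\rho\phi$ in $L^\infty(0,T)$ for every $\phi\in C^1(\T^3)$. The products $\chi(t)\phi(x)$ with $\chi\in L^1(0,T)$ span a dense subspace of $L^1L^{\gamma/(\gamma-1)}$, so $\rho^n\wsto\bar\rho$. This proves Theorem~\ref{thm:main}.\qed

\medskip
Taking a constant sequence shows that any vanishing dissipation solution with datum $(\bar\rho,0,\bar\theta)$ equals $V$.

\subsection{Further estimates on the density}\label{sec:density}
Let $\rho_*$ and $\rho^*$ be the essential infimum and supremum of $\bar\rho$. Let $(-\rho s_M)(\cdot|V)$ be the relative entropy, that is, $-\rho s_M$ minus its tangent plane at $V$ in the variables $(\rho,m,\E)$. Put $A(U_0)=\int(-\rho s_M)(U_0|V)$.

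\begin{proposition}\label{prop:density}
\textup{(a)} With $A=A(U_0)$, we have $\D_0\le CA$, and every vanishing dissipation solution with datum $U_0$ satisfies
\[
\norm{\dist(\rho,[\rho_*,\rho^*])}_{L^\infty L^1}\le C(A+\sqrt A).
\]
\textup{(b)} Condition \eqref{eq:data} holds if and only if $A(U_0^n)\to0$. In that case the densities in Theorem~\ref{thm:main} converge to $\bar\rho$ strongly in $L^\infty L^\gamma$.
\end{proposition}

Together with Proposition~\ref{prop:main} and Theorem~\ref{thm:main}, this contains \cite[Proposition 1]{FLV26}, since the functions used there satisfy $\mathcal G(m)\le2|m|$ and $\mathcal F(\rho)\le2\dist(\rho,[\rho_*,\rho^*])$.

\begin{proof}
Let $I$ be the smallest compact interval containing the essential range of $\bar s=s_M(\bar\rho,\bar\theta)$. For $\sigma\in I$ put $\rho_\sigma=\bar Q/\Phi(\sigma)$, so that $\rho_\sigma\in[\rho_*,\rho^*]$ and $\rho_{\bar s}=\bar\rho$. Define
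\[
B_\sigma=Q-L_\sigma(\rho,S)\ge0,\qquad N_\sigma=D+cB_\sigma=\E-\bar\E-c\big(L_\sigma(\rho,S)-\bar Q\big).
\]
When $a=0$, the function $N_{\bar s}$ is $-c\Phi'(\bar s)\rho s_M$ plus an affine function of $(\rho,m,\E)$, and it attains its minimum value $0$ at $V$. So it equals $c\Phi'(\bar s)(-\rho s_M)(\cdot|V)$. Its value $N^0$ at $U_0$ therefore satisfies $C^{-1}A\le\int N^0\le CA$. In particular, $\D_0\le CA$.

We claim that, for all $a\ge0$ and $\sigma\in I$,
\begin{equation}\label{eq:N}
|\rho-\rho_\sigma|\le C\big(N_\sigma+\sqrt{N_\sigma}\big).
\end{equation}
If $\rho=0$, this follows from \eqref{eq:coercive}. Otherwise let $b=B_\sigma/\rho=\Phi(s_M)-\Phi(\sigma)-\Phi'(\sigma)(s_M-\sigma)$. As $\Phi$ is convex and $\Phi''$ has a positive lower bound near $I$, we have $|s_M-\sigma|\le C(b+\sqrt b)$. Hence $|\Phi(s_M)-\Phi(\sigma)|\le C(b+\sqrt b)$, and
\[
\Phi(\sigma)|\rho-\rho_\sigma|\le|Q-\bar Q|+\rho|\Phi(s_M)-\Phi(\sigma)|\le C\big(\sqrt D+B_\sigma+\sqrt{\rho B_\sigma}\big).
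\]
Since $\rho\le CQ\le C(1+D)$, the claim follows.

For (a), note that $\min_{\sigma\in I}N_\sigma=\E-\bar\E-c(H_I(\rho,S)-\bar Q)$. For an admissible solution, \eqref{eq:energy} and Lemma~\ref{lem:ren} bound the integral of this quantity by $\int N^0+o(1)$ at a.e.\ time. By \eqref{eq:N}, the estimate in (a) holds up to $o(1)$. It passes to the weak limits because $\dist(\cdot,[\rho_*,\rho^*])$ is convex.

For (b), suppose first that $A(U_0^n)\to0$. Then \eqref{eq:data} follows from \eqref{eq:N} and \eqref{eq:three}, applied to the data with $a=0$. Conversely, assume \eqref{eq:data}. We saw in Section~\ref{sec:end} that $Q_0^n\to\bar Q$ in $L^\gamma$. Since $S=\rho\,\Phi^{-1}(Q/\rho)$ for $\rho>0$, we get $S_0^n\to\bar\rho\bar s$ in measure, and then in $L^1$ by \eqref{eq:dom}. The formula for $N_{\bar s}$ now gives $A(U_0^n)\to0$.

To prove strong convergence, consider an admissible solution with $A=A(U_0)\le1$. We have
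\[
\alpha B_{\bar s}=\alpha Q-\beta\rho-S,\qquad \alpha=1/\Phi'(\bar s),\quad\beta=\alpha\Phi(\bar s)-\bar s ,
\]
where $\alpha$, $1/\alpha$ and $\beta$ are bounded functions of $x$ alone. By \eqref{eq:entropy} with $\phi=1$ and \eqref{eq:ap1}, $\int S(t)\ge\int S_0-o(1)$. For $\phi\in C^1(\T^3)$ set
\[
Y=\sqrt A\,(1+T\norm{\nabla\phi}_\infty)+\norm{\beta-\phi}_2 .
\]
Writing $\beta=\phi+(\beta-\phi)$ and using the bounds of Section~\ref{sec:limit}, we get for a.e.\ $t$
\[
\int\alpha B_{\bar s}(t)\le CA+\int\alpha(Q(t)-Q_0)-\int\beta(\rho(t)-\rho_0)+o(1)\le CY+o(1).
\]
With \eqref{eq:contract}, this gives $\int N_{\bar s}(t)\le CY+o(1)$. Since $\rho^\gamma\le C\E$, separating the cases $\E\le2\bar\E$ and $\E>2\bar\E$ shows that
\[
|\rho-\bar\rho|^\gamma\le C\big(|\rho-\bar\rho|+|\E-\bar\E|\big)\le C\big(N_{\bar s}+\sqrt{N_{\bar s}}\big).
\]
By lower semicontinuity, vanishing dissipation solutions satisfy $\norm{\rho-\bar\rho}_{L^\infty L^\gamma}^\gamma\le C(Y+\sqrt Y)$. Apply this to $U_0^n$, let $n\to\infty$, and then let $\phi\to\beta$ in $L^2$.
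\end{proof}

\section{AI Use Disclosure}
This note, including its proofs, was written by an AI system.

\begin{thebibliography}{GHLW26}

\bibitem[BF18]{BF18} J. B\v{r}ezina and E. Feireisl, \emph{Measure-valued solutions to the complete Euler system}, J. Math. Soc. Japan 70 (2018); arXiv:1702.04870.

\bibitem[BCDJ26]{BCDJ26} E. Bru\`e, M. Colombo, G. De Philippis and C. J. P. Johansson, \emph{Regularity estimates in transport equations via heat flow and quantitative differentiation}, arXiv:2607.13751.

\bibitem[CDK15]{CDK15} E. Chiodaroli, C. De Lellis and O. Kreml, \emph{Global ill-posedness of the isentropic system of gas dynamics}, Comm. Pure Appl. Math. 68 (2015), 1157--1190.

\bibitem[Daf79]{Daf79} C. M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Rational Mech. Anal. 70 (1979), 167--179.

\bibitem[DS10]{DS10} C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{On admissibility criteria for weak solutions of the Euler equations}, Arch. Ration. Mech. Anal. 195 (2010), 225--260.

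\bibitem[DiP79]{DiP79} R. J. DiPerna, \emph{Uniqueness of solutions to hyperbolic conservation laws}, Indiana Univ. Math. J. 28 (1979), 137--188.

\bibitem[DL89]{DL89} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem[FLV26]{FLV26} C. Faile, I. Lacroix-Violet and A. F. Vasseur, \emph{Uniqueness and stability of entropy waves among vanishing dissipation limits from the Navier--Stokes--Fourier system}, arXiv:2610.14383.

\bibitem[FN17]{FN17} E. Feireisl and A. Novotn\'y, \emph{Singular Limits in Thermodynamics of Viscous Fluids}, 2nd ed., Birkh\"auser, 2017.

\bibitem[GHLW26]{GHLW26} G. Gong, L. He, L. Liu and S. Wang, \emph{Vanishing dissipation limit of planar contact discontinuities for the Navier--Stokes--Fourier system in $\R^3$}, arXiv:2612.27879.

\bibitem[Har83]{Har83} A. Harten, \emph{On the symmetric form of systems of conservation laws with entropy}, J. Comput. Phys. 49 (1983), 151--164.

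\bibitem[HS24]{HS24} L. Huysmans and A. R. Said, \emph{A unified approach to mixing and regularity for passive scalar transport by Sobolev vector fields}, arXiv:2402.11642.

\bibitem[KVW21]{KVY21} M.-J. Kang, A. F. Vasseur and Y. Wang, \emph{Uniqueness of a planar contact discontinuity for 3D compressible Euler system in a class of zero dissipation limits from Navier--Stokes--Fourier system}, Comm. Math. Phys. 384 (2021), 1751--1782.

\bibitem[Mal+16]{M+16} D. Maltese, M. Mich\'alek, P. B. Mucha, A. Novotn\'y, M. Pokorn\'y and E. Zatorska, \emph{Existence of weak solutions for compressible Navier--Stokes equations with entropy transport}, J. Differential Equations 261 (2016); arXiv:1603.08965.

\bibitem[MS22]{MS22} D. Meyer and C. Seis, \emph{Propagation of regularity for transport equations. A Littlewood--Paley approach}, arXiv:2203.10860.

\bibitem[SV16]{SV16} D. Serre and A. F. Vasseur, \emph{About the relative entropy method for hyperbolic systems of conservation laws}, Contemp. Math. 658 (2016), 237--248.

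\bibitem[VW15]{VW15} A. Vasseur and Y. Wang, \emph{The inviscid limit to a contact discontinuity for the compressible Navier--Stokes--Fourier system using the relative entropy method}, SIAM J. Math. Anal. 47 (2015), 4350--4359.

\end{thebibliography}
\end{document}
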